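\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={135mm,216mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\tilde{\widetilde}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The solvable filtration and contractible 4-manifolds]{The solvable filtration of knot concordance and contractible 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K40, 57N70}

\begin{abstract}
We characterize the solvable filtration of Cochran, Orr, and Teichner without reference to derived series or equivariant intersection forms. A knot is $n$-solvable if and only if its zero-framed trace begins a sequence of $n+1$ null-homotopic inclusions of compact simply connected spin 4-manifolds. There is a matching statement for half-integers, and both hold for links. It follows that a knot which is slice in a contractible 4-manifold, compact or not, or in any 4-manifold with $\pi_2=0$, lies in every term of the filtration. In the other direction, we show that a link which is slice up to surgery is slice in a contractible open 4-manifold, whatever the fundamental group of the surgery problem. This applies to all good boundary links.
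\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it is the boundary of a locally flat disc in the 4-ball. Knots modulo slice knots, added by connected sum, make up the concordance group $\cC$. Levine computed the algebraic quotient of $\cC$ by breaking a Seifert form into primary pieces, indexed by the factors of the Alexander polynomial \cite{Levine}. See \cite{Cha} for the question of how much of this survives in $\cC$. The basic case is the following conjecture, stated by M.~H.~Kim, S.-G.~Kim, and T.~Kim \cite{KKK}.

\begin{conjecture}\label{conj}
If $K\#J$ is slice and the Alexander polynomials of $K$ and $J$ are coprime, then $K$ is slice.
\end{conjecture}

The evidence for it consists of splitting theorems for Casson--Gordon invariants \cite{Kim}, for metabelian $\rho$-invariants \cite{KK1}, and for $\rho$-invariants of higher order \cite{KK2,KKK}. Each of these invariants obstructs membership in some term of the \emph{solvable filtration}
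\[
\cdots\subset\cF_{n.5}\subset\cF_n\subset\cdots\subset\cF_{0.5}\subset\cF_0\subset\cC
\]
of Cochran, Orr, and Teichner \cite{COT}. So they cannot distinguish a knot in $\bigcap_n\cF_n$ from a slice knot, and it is an open question whether this intersection is trivial.

This paper settles neither Conjecture~\ref{conj} nor that question. It answers a question underlying both: what does membership in $\cF_n$ say about a knot geometrically?

The \emph{trace} $X(L)$ of a link $L$ is the 4-ball with zero-framed 2-handles attached along $L$. The link is slice exactly when $X(L)$ embeds topologically in $\mathbb{R}^4$. A \emph{generalized trace} is a compact simply connected 4-manifold with nonempty connected boundary and zero intersection form. If the linking numbers of $L$ vanish, then $X(L)$ is a generalized trace, and $L$ is called $h$-solvable when $\partial X(L)$ is (Definition~\ref{def:solvable}).

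A \emph{chain of length $\ell$} on $X$ is a sequence
\[
X=N_0\subset N_1\subset\cdots\subset N_\ell
\]
of compact connected spin 4-manifolds with nonempty boundary, each in the interior of the next. The chain is \emph{contracting} if every $N_k$ is simply connected with connected boundary and every inclusion $N_k\to N_{k+1}$ is null-homotopic.

\begin{theorem}\label{thm:main}
Let $X$ be a generalized trace and $n\ge0$ an integer. The following are equivalent.
\begin{enumerate}
\item $\partial X$ is $n$-solvable.
\item $X$ has a contracting chain of length $n+1$.
\item $X$ has a chain of length $n+1$ in which $H_1(N_{n+1})=0$ and every restriction $H^2(N_{k+1})\to H^2(N_k)$ is zero.
\end{enumerate}
They remain equivalent if in \textup{(1)} we ask that $\partial X$ be $n.5$-solvable, and in \textup{(2)} and \textup{(3)} we also ask that the intersection form of $N_{n+1}$ be zero.
\end{theorem}

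Condition (3) involves only integral (co)homology. The derived series comes out of it by Poincar\'e duality.

Say that a link $L$ is \emph{slice in} a 4-manifold $U$ if $L$ lies on the boundary of a 4-ball $B\subset\Int U$ and bounds disjoint locally flat discs in $\Int U\smallsetminus\Int B$. The usual proofs that the Casson--Gordon and $\rho$-invariants obstruct slicing use the compactness of the disc exterior. By the next theorem, the ambient manifold need not be compact.

\begin{theorem}\label{thm:open}
Let $U$ be a topological 4-manifold, not necessarily compact, such that either $H_1(U)=H_2(U)=0$ or $\pi_2(U)=0$. A link which is slice in $U$ is $n$-solvable for every $n$.
\end{theorem}

There is a partial converse. Call $L$ \emph{slice up to surgery} if its linking numbers vanish and $\partial X(L)$ bounds a compact connected spin 4-manifold $W$ with the following properties: $H_1(\partial W)\to H_1(W)$ is an isomorphism, the meridians normally generate $\pi_1(W)$, and there are classes $a_1,\dots,a_r,b_1,\dots,b_r\in\pi_2(W)$, with $2r=\rank H_2(W)$, whose intersection numbers in $\Z[\pi_1(W)]$ satisfy
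\begin{equation}\label{eq:spheres}
\lambda(a_i,a_j)=0,\qquad \lambda(a_i,b_j)=\delta_{ij}.
\end{equation}
Such a link is slice if $\pi_1(W)$ is good in the sense of Freedman and Quinn \cite{FQ}. Amenable groups are good \cite{Krushkal}, while a proof that nonabelian free groups are not has been announced \cite{OpenAI}. We use neither of these two results.

\begin{theorem}\label{thm:surgery}
A link which is slice up to surgery is slice in a contractible open 4-manifold.
\end{theorem}

For a knot $K$ we thus have
\begin{align*}
\text{slice}\ &\Longrightarrow\ \text{slice up to surgery}\\
&\Longrightarrow\ \text{slice in a contractible open 4-manifold}\ \Longrightarrow\ K\in\textstyle\bigcap_n\cF_n .
\end{align*}
The last condition says that $X(K)$ has contracting chains of every finite length. The union of an infinite contracting chain is a contractible open manifold. If it is simply connected at infinity, then it is homeomorphic to $\mathbb{R}^4$ \cite{Freedman} and $K$ is slice.

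\begin{corollary}
Every good boundary link, for example the untwisted Whitehead double of the Borromean rings, is slice in a contractible open 4-manifold. Hence, if every compact subset of every contractible open 4-manifold embeds topologically in $S^4$, then all good boundary links are slice.
\end{corollary}

\begin{proof}
The zero surgery on a good boundary link bounds an unobstructed surgery problem over a wedge of circles \cite[Chapter~12]{FQ}. So the link is slice up to surgery, and Theorem~\ref{thm:surgery} applies.
\end{proof}

The obstructions in \cite{KKK} carry over to the wider setting. For instance:

\begin{corollary}
Let $K$ be one of the 2-solvable knots of \cite{COT,COT2} which fail to have vanishing $\rho$-invariants of order 2. If the Alexander polynomial of $J$ is coprime to that of $K$, then $K\#J$ is not slice in any 4-manifold with $\pi_2=0$.
\end{corollary}

\begin{proof}
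By \cite[Theorem~1.1]{KKK}, an $n$-solvable knot has vanishing $\rho$-invariants of order $n$ if its sum with a knot of coprime polynomial is $n.5$-solvable. So $K\#J$ is not 2.5-solvable, and we apply Theorem~\ref{thm:open}.
\end{proof}

A knot is $(h+1)$-solvable if a metabolizer of its Seifert form is represented by an $h$-solvable link on the Seifert surface \cite[Section~8]{COT}. On a given Seifert surface the converse can fail even for slice knots \cite{CD}. Theorem~\ref{thm:main} provides a recursion that holds in both directions.

\begin{corollary}
Let $h\in\frac12\Z$ with $h\ge0$. A knot $K$ is $(h+1)$-solvable if and only if $X(K)$ has a null-homotopic embedding in the interior of a generalized trace with $h$-solvable boundary.
\end{corollary}

\begin{proof}
In a contracting chain of length at least two, $N_1$ is a generalized trace. Delete or adjoin the term $N_0=X(K)$, and apply Theorem~\ref{thm:main}.
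\end{proof}

The closest earlier work is the study of $n$-solutions by Whitney towers and gropes in \cite[Sections~7 and~8]{COT}. The moves on surfaces that we use are those of Casson \cite{Casson} and Freedman--Quinn \cite{FQ}, and the nesting in the proof of Theorem~\ref{thm:surgery} is modelled on Freedman's reimbedding arguments. The passage from nested homologically trivial inclusions to the derived series is familiar from the theory of acyclic compacta \cite{McMillan}. Lifting a slice disc to the universal cover was used in \cite{BN,KR}, in cases where the lift can be placed in $S^4$.

Except in Theorem~\ref{thm:open}, or where they are called topological, manifolds are smooth and oriented. Coefficients are integral. A \emph{2-handlebody} is a compact connected 4-manifold built from handles of index at most two.

Section~\ref{sec:prelim} recalls the filtration and collects the geometric tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:open} and~\ref{thm:surgery} in Section~\ref{sec:open}.

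\section{The solvable filtration and lifted surfaces}\label{sec:prelim}

\subsection{The solvable filtration}
Let $X$ be a generalized trace and $M=\partial X$. For a connected manifold $W$ with $\pi=\pi_1(W)$, we write $\pi^{(k)}$ for the derived series, starting at $\pi^{(0)}=\pi$, and $W_k$ for the cover with fundamental group $\pi^{(k)}$. The equivariant intersection form on $H_2(W_k)$ is
\[
\lambda_k(x,y)=\sum_{g\in\pi/\pi^{(k)}}(x\cdot gy)\,g .
\]

\begin{definition}[\cite{COT}]\label{def:solvable}
An \emph{$n$-solution} for $M$ is a compact connected spin 4-manifold $W$ with boundary $M$ such that
\begin{enumerate}
\item $H_1(M)\to H_1(W)$ is an isomorphism;
\item there are $x_1,\dots,x_r,y_1,\dots,y_r\in H_2(W_n)$, where $2r=\rank H_2(W)$, with $\lambda_n(x_i,x_j)=0$ and $\lambda_n(x_i,y_j)=\delta_{ij}$.
\end{enumerate}
It is an \emph{$n.5$-solution} if the $x_i$ can be taken to be the images of classes $\tilde x_i\in H_2(W_{n+1})$ with $\lambda_{n+1}(\tilde x_i,\tilde x_j)=0$. We call $M$ \emph{$h$-solvable} if it has an $h$-solution. The $h$-solvable knots form the subgroup $\cF_h$.
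\end{definition}

Given a solution $W$, put $Z=X\cup_M-W$. By (1), every spin structure on $M$ extends over $W$, so $Z$ is spin. The map $H_2(X,M)\to H_1(M)$ is an isomorphism, and $H_1(X,M)=H_3(X,M)=0$. The exact sequence of $(Z,W)$ therefore gives $H_1(Z)=0$ and $H_2(W)\cong H_2(Z)$. The images of the $x_i$ and $y_i$ have unimodular intersection matrix, so they form a basis of $H_2(Z)$.

It makes no difference if $W$ is allowed to be topological, here or in the definition of slice up to surgery. Indeed, $Z$ is spin with signature zero, so its Kirby--Siebenmann invariant vanishes, and $W$ can be smoothed after summing with copies of $S^2\times S^2$ \cite[Sections~8.6 and~10.2]{FQ}.

\begin{lemma}\label{lem:simply}
If $M$ is $h$-solvable, then it has an $h$-solution for which $Z$ is simply connected.
\end{lemma}

\begin{proof}
Let $h$ be $n$ or $n.5$, and let $W$ be an $h$-solution. The group $\pi_1(Z)$ is a perfect quotient of $\pi$, so it is generated by finitely many elements $\gamma_j\in\pi^{(n+1)}$. Perform spin surgery on disjoint circles in $\Int W$ representing them. This kills $\pi_1(Z)$ and leaves $\pi/\pi^{(n+1)}$ unchanged. Each surgery raises $\rank H_2(W)$ by two.

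By general position, the old classes are represented away from the circles. They persist, and are orthogonal to the belt spheres $u_j$. The $u_j$ are disjoint, embedded, and framed, and they lift to every cover. A lift of $\gamma_j$ to $W_n$ is null-homologous. Capping a null-homology with the surgery disc gives a class $v_j$ with $\lambda_n(u_i,v_j)=\delta_{ij}$. After adding multiples of the $y_i$ to $v_j$, we also have $\lambda_n(x_i,v_j)=0$. Now append the $u_j$ to the $x_i$ and the $v_j$ to the $y_i$.
\end{proof}

\subsection{Complements and duality}
Let $Z$ be a closed connected 4-manifold with $H_1(Z)=0$. Suppose it is the union of compact 4-manifolds $N$ and $V$, possibly disconnected, along their common boundary. Since $H_2(Z,V)\cong H^2(N)$, we have an exact sequence
\begin{equation}\label{eq:dual}
H_2(V)\longrightarrow H_2(Z)\longrightarrow H^2(N)\longrightarrow H_1(V)\longrightarrow0 .
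\end{equation}
The second arrow is Poincar\'e duality followed by restriction. The sequence is natural under enlarging $N$ and shrinking $V$.

\begin{lemma}\label{lem:complement}
Let $Z$ be closed and simply connected. Let $V'\subset\Int V$ be nonempty compact connected 4-dimensional submanifolds whose complements $N=Z\smallsetminus\Int V$ and $N'=Z\smallsetminus\Int V'$ are nonempty and simply connected. Suppose $H_2(V)\to H_2(Z)$ is onto and $H_1(V')\to H_1(V)$ is zero. Then $\partial N$ and $\partial N'$ are connected, and $N\to N'$ is null-homotopic.
\end{lemma}

\begin{proof}
The boundaries are connected by the Mayer--Vietoris sequence. By duality, $N$ and $N'$ have free $H_2$ and no higher homology, so they are homotopy equivalent to wedges of 2-spheres. By \eqref{eq:dual}, $H^2(N)\cong H_1(V)$, and the restriction $H^2(N')\to H^2(N)$ factors through $H_1(V')\to H_1(V)$. So it is zero. Its dual $\pi_2(N)\to\pi_2(N')$ is then zero too.
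\end{proof}

\subsection{Lifted surfaces}
Let $\tilde E\to E$ be a connected regular cover of a 4-manifold, with deck group $\Gamma$. A \emph{lifted surface} is a generic immersion $f\colon\Sigma\to E$ of a compact surface, with boundary embedded in $\partial E$, together with a lift $\tilde f\colon\Sigma\to\tilde E$.

At a double point $f(p)=f(q)$ there is a unique $g\in\Gamma$ with $\tilde f(p)=g\tilde f(q)$. We call $g$ the \emph{label} of the ordered pair $(p,q)$. The pair $(q,p)$ has label $g^{-1}$ and the same sign. The double point is \emph{trivial} if $g=1$. When all double points are trivial, the image $f(\Sigma)$ itself lifts to $\tilde E$.

Let $\Sigma_1,\dots,\Sigma_s$ be the components of $\Sigma$, and $\tilde\Sigma_i$ their lifts. For $g\ne1$, the intersection number $\tilde\Sigma_i\cdot g\tilde\Sigma_j$ is the signed count of ordered pairs in $\Sigma_i\times\Sigma_j$ with label $g$. We say that $\Sigma$ is \emph{algebraically separated} if these numbers vanish for all $i$, $j$ and all $g\ne1$.

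\begin{lemma}\label{lem:cancel}
Suppose $t_1,\dots,t_s\in H_2(\tilde E)$ satisfy $t_i\cdot gt_j=0$ and $t_i\cdot g\tilde\Sigma_j=\delta_{ij}\delta_{g,1}$ for all $g\in\Gamma$. Then there is an algebraically separated lifted surface with components $\Sigma_1',\dots,\Sigma_s'$ such that $\partial\tilde\Sigma_i'=\partial\tilde\Sigma_i$ and the class of $\tilde\Sigma_i'-\tilde\Sigma_i$ lies in the $\Z\Gamma$-span of the $t_j$.
\end{lemma}

\begin{proof}
Order each nontrivial double point once. If the chosen pair lies in $\Sigma_i\times\Sigma_j$ and has label $g$ and sign $\varepsilon$, subtract $\varepsilon gt_j$ from $\tilde\Sigma_i$. This contributes $-\varepsilon$ to $\tilde\Sigma_i\cdot g\tilde\Sigma_j$ and $-\varepsilon$ to $\tilde\Sigma_j\cdot g^{-1}\tilde\Sigma_i$, and nothing else. So it cancels the contributions of that double point. The corrections do not interact, because the translates of the $t_j$ are mutually orthogonal. Represent each correction by a closed surface in $\tilde E$, tube it to $\tilde\Sigma_i$, and put the projection in general position.
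\end{proof}

\begin{lemma}\label{lem:tube}
If $\Sigma$ is algebraically separated, then all of its nontrivial double points can be removed by adding tubes to the $\Sigma_i$, without changing the boundaries or the homology classes of the $\tilde\Sigma_i$. If $\Sigma_1\cup\dots\cup\Sigma_r$ has only trivial double points, then these components can be left unchanged.
\end{lemma}

\begin{proof}
Take a nontrivial double point, ordered as $(p,q)\in\Sigma_i\times\Sigma_j$ with $i\ge j$, so that $i>r$. There is a pair $(p',q')\in\Sigma_i\times\Sigma_j$ with the same label $g$ and the opposite sign. It comes from a different double point, since $(q,p)$ has the same sign as $(p,q)$.

Join $q$ to $q'$ by an arc in $\Sigma_j$ missing all other preimages of double points. Delete small discs about $p$ and $p'$ from $\Sigma_i$, and insert the normal circle bundle of $\Sigma_j$ over the arc. The result is oriented because the signs are opposite. The lift of $\Sigma_i$ extends over the tube, along $g\tilde\Sigma_j$, because the labels agree. Two double points have disappeared and none has been created. Repeat.
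\end{proof}

\subsection{Finger moves}
We need Casson's method of making a complement simply connected \cite[Lecture~I]{Casson}, with control on the labels.

\begin{lemma}\label{lem:finger}
Let $Z$ be closed and simply connected, and let $W\subset Z$ be a compact connected 4-manifold with nonempty simply connected complement. Let $Y\subset\Int W$ be a finite 2-complex or a 2-handlebody, or be empty, with $Z\smallsetminus Y$ simply connected. Let $\Sigma\to\Int W$ be a generically immersed compact surface with a lift to a regular cover of $W$. Assume that $\partial\Sigma\subset Y$, that $\Int\Sigma$ meets $Y$ in finitely many transverse points, and that $H_1(Z\smallsetminus(Y\cup\Sigma))=0$.

Then $Z\smallsetminus(Y\cup\Sigma)$ can be made simply connected by finger moves on $\Sigma$ in $W\smallsetminus Y$ which create only trivial double points.
\end{lemma}

\begin{proof}
Note that $\partial W$ is connected, and take the base point there. Put $G=\pi_1(Z\smallsetminus(Y\cup\Sigma))$ and $G_0=\pi_1(W\smallsetminus(Y\cup\Sigma))$. Then $G=G_0/R$, where $R$ is the normal closure of $\pi_1(\partial W)$. The map $G_0\to\pi_1(W)$ is onto by general position. Also $\pi_1(\partial W)$ normally generates $\pi_1(W)$, since $\pi_1(Z)=1$. Hence $R\to\pi_1(W)$ is onto.

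Since $Z\smallsetminus Y$ is simply connected, $G$ is generated by finitely many meridians $m_i$ of $\Sigma$. Each is joined to the base point by a path $\alpha_i$ in $W\smallsetminus(Y\cup\Sigma)$. Preceding $\alpha_i$ by a loop in $R$ does not change $m_i\in G$. We may therefore assume that the lift of each $\alpha_i$ from a fixed base point of the cover ends next to the chosen lift of $\Sigma$.

For each $i<j$, make a finger move along an arc homotopic to $\alpha_i^{-1}\alpha_j$, choosing the arcs to be disjoint. The new double points are trivial. The effect on $G$ is to impose the relations $[m_i,m_j]=1$. The new group is an abelian quotient of the perfect group $G$, so it is trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We treat the integer and half-integer cases together. Clearly (2) implies (3).

\subsection{From a chain to a solution}
Assume (3). Cap each component of $\partial N_{n+1}$ with a simply connected spin 4-manifold. The result $Z$ is closed and spin, and $H_1(Z)=0$. By Rokhlin's theorem, we can make its signature zero by summing copies of $\pm K3$ to one cap. Put $V_k=Z\smallsetminus\Int N_k$, so that
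\[
W:=V_0\supset V_1\supset\cdots\supset V_{n+1}.
\]
The manifold $W$ is connected and, suitably oriented, has boundary $M=\partial X$. We show that it is a solution.

For $k\le n$, the restriction $H^2(Z)\to H^2(N_k)$ is zero, so $H_2(V_k)\to H_2(Z)$ is onto by \eqref{eq:dual}. For $k=0$ it is an isomorphism, since $H_3(Z,W)\cong H^1(X)=0$. The same sequence shows that the composition
\[
H^2(X)\cong H_2(X,M)\xrightarrow{\ \cong\ }H_1(M)\longrightarrow H_1(W)
\]
is an isomorphism. This gives condition (1) of Definition~\ref{def:solvable}.

By the naturality of \eqref{eq:dual}, the map $H_1(V_{k+1})\to H_1(V_k)$ is a quotient of $H^2(N_{k+1})\to H^2(N_k)$, so it is zero. Thus the fundamental group of each component of $V_{k+1}$ maps into the commutator subgroup of the fundamental group of the component of $V_k$ containing it. By induction, the fundamental group of each component of $V_k$ maps into $\pi^{(k)}$, where $\pi=\pi_1(W)$.

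Choose a lift $\sigma\colon V_n\to W_n$ of the inclusion, and a lift $\sigma'\colon V_{n+1}\to W_{n+1}$ of $\sigma|_{V_{n+1}}$. Each of these lifts has image disjoint from its nontrivial translates. Hence
\[
\lambda_n(\sigma_*u,\sigma_*v)=u\cdot v\in\Z\qquad\text{for }u,v\in H_2(V_n),
\]
and likewise for $\lambda_{n+1}$ and $\sigma'$. The intersection form of $Z$ is even and unimodular with signature zero, so it has a hyperbolic basis $\bar x_i,\bar y_i$. Represent this basis in $H_2(V_n)$ and apply $\sigma_*$. We obtain the classes $x_i,y_i$ required of an $n$-solution.

In the half-integer case, the image $I$ of $H_2(N_{n+1})$ in $H_2(Z)$ is isotropic. So the hyperbolic basis can be chosen with $I$ contained in the span of the $\bar x_i$. Since $H_1(N_{n+1})=0$, the group $H^2(N_{n+1})$ is the dual of $H_2(N_{n+1})$, and \eqref{eq:dual} shows that the image of $H_2(V_{n+1})$ is $I^\perp$. This contains the $\bar x_i$. Represent the $\bar x_i$ in $H_2(V_{n+1})$ and apply $\sigma'_*$ to get the classes $\tilde x_i$. So (3) implies (1).

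\subsection{From a solution to a chain}
Assume (1). By Lemma~\ref{lem:simply}, there is a solution $W$ with $Z=X\cup-W$ simply connected. Write $\pi=\pi_1(W)$. We construct submanifolds $V_k$ like those above, beginning with the innermost one.

\begin{definition}
A \emph{carrier} is a 2-handlebody $V\subset\Int W$ such that $H_1(V)$ is free, $H_2(V)\to H_2(Z)$ is an isomorphism, and $Z\smallsetminus V$ is simply connected. It has \emph{depth $k$} if $\pi_1(V)$ maps into $\pi^{(k)}$.
\end{definition}

The two homological conditions have the following consequences, without the assumption on $\pi_1(Z\smallsetminus V)$:
\begin{equation}\label{eq:carrier}
H_1(\partial V)\xrightarrow{\ \cong\ }H_1(V),\qquad H_1(Z\smallsetminus V)=0 .
\end{equation}
For the first, the intersection form of $V$ is unimodular and $H_1(V)$ is free, so $H_2(V)\to H_2(V,\partial V)$ is an isomorphism; and $H_1(V,\partial V)\cong H^3(V)=0$. For the second, use \eqref{eq:dual} with the roles of $N$ and $V$ exchanged.

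The following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $V$ be a carrier of depth $k$. Let $A$ be a direct summand of $H_1(V)$ generated by loops that lie in $\pi^{(k+1)}$. Then $V$ is contained in the interior of a carrier $V'$ of depth $k$ such that $A\to H_1(V')$ is zero.
\end{lemma}

\begin{proof}
Fix a lift $\tilde V\subset W_k$ of $V$. Let $E=W\smallsetminus\Int V$, and let $\tilde E$ be its preimage in $W_k$. It is connected, because $V$ has a 2-dimensional spine. Consider the Mayer--Vietoris sequence
\[
\bigoplus_g H_1(g\,\partial\tilde V)\longrightarrow\Bigl(\bigoplus_g H_1(g\tilde V)\Bigr)\oplus H_1(\tilde E)\longrightarrow H_1(W_k).
\]
Together with \eqref{eq:carrier}, it shows that $H_1(\tilde E)\to H_1(W_k)$ is injective.

Choose disjoint circles $c_1,\dots,c_s\subset\partial V$ representing a basis of $A$. Their lifts to $\partial\tilde V$ vanish in $H_1(W_k)=\pi^{(k)}/\pi^{(k+1)}$, and hence in $H_1(\tilde E)$. So these lifts bound connected surfaces in $\tilde E$, which give a lifted surface $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_s$ in $E$.

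By \eqref{eq:carrier}, the $c_i$ are part of a basis of the free abelian group $H_1(\partial V)$. Poincar\'e duality in $\partial V$ gives closed surfaces $T_i\subset\partial V$ with $T_i\cdot c_j=\delta_{ij}$. Let $t_i\in H_2(\tilde E)$ be the class of the lift of $T_i$ to $\partial\tilde V$. These classes come from the boundary of $\tilde E$, so $t_i\cdot gt_j=0$ for all $g$. For the same reason, $t_i\cdot g\tilde\Sigma_j$ can be computed in the boundary, and with suitable orientations it equals $\delta_{ij}\delta_{g,1}$. By Lemmas~\ref{lem:cancel} and~\ref{lem:tube}, we may assume that all double points of $\Sigma$ are trivial. Then $V\cup\Sigma$ lifts to $W_k$.

Let $V'$ be a regular neighborhood of $V\cup\Sigma$. It is a 2-handlebody. Up to homotopy, it is obtained from $V$ by attaching the abstract surfaces $\Sigma_i$ along the $c_i$ and adding one circle for each double point. Hence $H_1(V',V)$ is free, and $H_2(V',V)\cong\Z^s$ maps isomorphically onto $A$. It follows that $A$ dies in $H_1(V')$, that $H_2(V)\to H_2(V')$ is an isomorphism, and that $H_1(V')$ is free.

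By \eqref{eq:carrier}, we can now apply Lemma~\ref{lem:finger} with $Y=V$. The finger moves make $Z\smallsetminus V'$ simply connected and preserve the other properties.
\end{proof}

We next build the first carrier. Let $m=n$ in the integer case, and $m=n+1$ in the half-integer case. Represent the $x_i$, respectively the $\tilde x_i$, by closed connected surfaces $F_i$ lifted to $W_m$. Their union $F$ is algebraically separated, so by Lemma~\ref{lem:tube} we may assume that it has only trivial double points. The classes $[F_i]$ are part of a basis of $H_2(Z)$. Thus $H^2(Z)\to H^2(F)$ is onto, and $H_1(Z\smallsetminus F)=0$ by \eqref{eq:dual}. Use Lemma~\ref{lem:finger}, with $Y=\emptyset$, to make $Z\smallsetminus F$ simply connected.

Join the components of the lift of $F$ by generic arcs in $W_m$, and project. We obtain a connected 2-complex $Y'\supset F$ which lifts to $W_m$ and has simply connected complement in $Z$. If $r=0$, let $Y'$ be a point.

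Now represent the $y_j$ by closed connected surfaces $G_j$ lifted to $W_n$, transverse to $Y'$. Apply Lemma~\ref{lem:cancel} to the $G_j$ with $t_j=x_j$. This does not change $\lambda_n(x_i,y_j)$, so the family of all the $F_i$ and $G_j$ is then algebraically separated over $W_n$. Lemma~\ref{lem:tube} removes its nontrivial double points and leaves the $F_i$ unchanged.

The complex $Y=Y'\cup\bigcup_jG_j$ lifts to $W_n$. It is connected, because $G_j$ meets $F_j$. Up to homotopy, it is a wedge of $Y'$, the $G_j$, and circles. So $H_1(Y)$ is free, $H_1(Y')$ is a direct summand of it, and $H_2(Y)\to H_2(Z)$ is an isomorphism. By \eqref{eq:carrier} and Lemma~\ref{lem:finger}, finger moves on the $G_j$ make $Z\smallsetminus Y$ simply connected. A regular neighborhood $V$ of $Y$ is then a carrier of depth $n$.

We can now define $W=V_0\supset V_1\supset\cdots\supset V_{n+1}$.
\begin{itemize}
\item In the integer case, let $V_{n+1}$ be a ball in $\Int V$. If $n\ge1$, put $V_n=V$.
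\item In the half-integer case, let $V_{n+1}\subset\Int V$ be a regular neighborhood of $Y'$. If $n\ge1$, obtain $V_n$ by applying Lemma~\ref{lem:key} to $V$, with $k=n$ and $A=H_1(Y')$.
\item For $k=n-1,\dots,1$, obtain $V_k$ by applying Lemma~\ref{lem:key} to $V_{k+1}$ with $A=H_1(V_{k+1})$. This is possible because $V_{k+1}$ has depth $k+1$.
\end{itemize}
Every map $H_1(V_{k+1})\to H_1(V_k)$ is zero. For $k=0$, this is because $\pi_1(V_1)$ maps into $\pi^{(1)}$. Moreover $H_2(V_k)\to H_2(Z)$ is onto for $k\le n$, and every $N_k=Z\smallsetminus\Int V_k$ is simply connected. By Lemma~\ref{lem:complement}, the $N_k$ form a contracting chain on $N_0=X$.

In the half-integer case, the image of $H_2(N_{n+1})$ in $H_2(Z)$ is orthogonal to all the $[F_i]$. Their span is its own orthogonal complement, so the image is isotropic and $N_{n+1}$ has zero intersection form. Thus (1) implies (2), and Theorem~\ref{thm:main} is proved.\qed

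\section{Proofs of Theorems~\ref{thm:open} and~\ref{thm:surgery}}\label{sec:open}

\subsection{Proof of Theorem~\ref{thm:open}}
Let $L$ be slice in $U$, which we may take to be connected. The slice discs have normal bundles \cite[Section~9.3]{FQ}. Let $X$ be the union of the ball with tubular neighborhoods of the discs. Since $X$ is simply connected, it lifts to the universal cover. So the case $\pi_2(U)=0$ reduces to the case $H_1(U)=H_2(U)=0$, which we now assume. Then $U$ is orientable and spin. The intersection form of $X$ is zero, so the linking numbers of $L$ vanish and $X=X(L)$.

Shrink $X$ slightly, so that its boundary is bicollared. Delete from $U$ its boundary and one point outside $X$. Then $U\smallsetminus\Int X$ is connected and noncompact, so the smooth structure of $X$ extends over $U$ \cite[Section~8.2]{FQ}.

Any compact submanifold of $U$ lies in the interior of a compact connected one, such that the inclusion is zero on $H_1$ and $H_2$. By the universal coefficient theorem, a composition of two such inclusions is zero on $H^2$. So for each $n$ there is a chain
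\[
X=N_0\subset N_1\subset\cdots\subset N_{n+2}\subset U
\]
whose inclusions are zero on $H_1$ and on $H^2$.

Since $H_1(U)=0$, each component of $\partial N_{n+1}$ separates $U$. Hence each component $Q$ of $N_{n+2}\smallsetminus\Int N_{n+1}$ meets $N_{n+1}$ in a connected 3-manifold. By the Mayer--Vietoris sequence, $H_1(N_{n+2})$ is generated by the images of the groups $H_1(Q)$ and by the image of $H_1(N_{n+1})$, which is zero. Spin surgery on circles in the $Q$ therefore turns $N_{n+2}$ into a manifold $N'\supset N_{n+1}$ with $H_1(N')=0$.

The restriction $H^2(N')\to H^2(N_n)$ factors through $H^2(N_{n+1})$, so it is zero. Thus $N_0\subset\cdots\subset N_n\subset N'$ satisfies condition (3) of Theorem~\ref{thm:main}, and $L$ is $n$-solvable.\qed

\subsection{Discs with dual spheres}
We use two results of Casson and Freedman--Quinn. The first is the \emph{geometric Casson lemma}. If two finite families of immersed discs or spheres satisfy $\lambda(f_i,g_j)=\delta_{ij}$, then after regular homotopies of both families, $f_i\cap g_j$ is a single transverse point for $i=j$ and is empty otherwise \cite[Section~1.5]{FQ}, \cite[Chapter~15]{DET}. The second is the following.

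\begin{theorem}[Freedman--Quinn]\label{thm:FQ}
Let $f_1,\dots,f_s$ be properly immersed discs with disjoint embedded boundaries in a compact connected 4-manifold $E$. Let $g_1,\dots,g_s$ be framed immersed spheres with $\lambda(f_i,g_j)=\delta_{ij}$, with $\lambda(g_i,g_j)=0$, and with vanishing self-intersection invariants. Let $\phi$ be a homomorphism from $\pi_1(E)$ to a finitely generated abelian group. Then the circles $\partial f_i$ bound pairwise disjoint immersed discs whose double point loops lie in the kernel of $\phi$.
\end{theorem}

This is the first part of the proof of the disc embedding theorem \cite[Chapters~2 and~3, Section~5.1]{FQ}, \cite[Chapters~16, 17 and~19]{DET}. With no assumption on $\pi_1(E)$, that proof produces pairwise disjoint capped gropes of height $1.5$ bounded by the $\partial f_i$. The statement that abelian groups are good says that each of these gropes contains a disc of the required kind.

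\subsection{Proof of Theorem~\ref{thm:surgery}}
Let $L$ be slice up to surgery via $W$. Then $Z=X(L)\cup-W$ is closed, spin, and simply connected, and $H_2(Z)$ has rank $2r$. Call a compact connected 4-manifold $V\subset Z$ \emph{spherical} if its complement is nonempty and simply connected, and $\pi_2(V)$ contains classes $a_1,\dots,a_r,b_1,\dots,b_r$ satisfying \eqref{eq:spheres} over $\Z[\pi_1(V)]$. These classes then map to a basis of $H_2(Z)$. In particular $W$ is spherical.

\begin{lemma}\label{lem:nest}
Every spherical $V$ contains in its interior a spherical $V'$ such that $H_1(V')\to H_1(V)$ is zero.
\end{lemma}

\begin{proof}
If $r=0$, take a ball. Otherwise we proceed in three steps. A subspace is called \emph{$\pi_1$-null} if all loops in it are null-homotopic in the ambient manifold.

\smallskip
\emph{Step 1. Embedded surfaces for the $a_i$.}
Represent the $a_i$ and $b_i$ by immersed spheres. By cusp moves, make the signed count of trivial self-intersections of each $a_i$ zero, where labels refer to the universal cover of $V$. By the geometric Casson lemma, arrange that $a_i$ meets $b_j$ in exactly $\delta_{ij}$ points. All double points among the $a_i$, including the trivial ones, now cancel in pairs. Tubing as in Lemma~\ref{lem:tube} replaces the $a_i$ by disjoint embedded $\pi_1$-null surfaces $A_i$. They have trivial normal bundles and still meet $b_j$ in $\delta_{ij}$ points.

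Let $E_0$ be the complement in $V$ of the interiors of tubular neighborhoods $A_i\times D^2$. The $b_i$ show that the meridians of the $A_i$ are null-homotopic in $E_0$. So $\pi_1(E_0)\cong\pi_1(V)$, and each $A_i\times S^1$ is $\pi_1$-null in $E_0$.

Choose a geometric symplectic basis $\alpha_l,\beta_l$ on $\bigcup_iA_i$. The circles $\alpha_l\times\{1\}$ bound immersed discs $D_l$ in $E_0$. The tori $\beta_l\times S^1$ lift to the universal cover of $E_0$, so they determine classes $\tau_l\in\pi_2(E_0)$. With suitable lifts and orientations, $\lambda(D_k,\tau_l)=\delta_{kl}$. Make these two families geometrically dual. Then remove the intersections of the $b_j$ with the $D_l$ by tubing into copies of the $\tau_l$. The new spheres $b_j$ meet the $A_i$ as before.

Compressing $A_i\times\{1\}$ along the discs $D_l$ now gives a map of a sphere $a_i'$ into $E_0$. It meets $\bigcup_jb_j$ in a single point, which lies on $b_i$.

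\smallskip
\emph{Step 2. Embedded surfaces for the $b_j$.}
Consider a double point between sheets of $b_i$ and $b_j$, where possibly $i=j$. Take a new parallel copy of $A_j$ inside $A_j\times\Int D^2$. Tube the sheet of $b_i$ to this copy, suitably oriented, along an arc in $b_j$. Do this at every double point, using disjoint arcs that miss $A_j$ and $a_j'$.

We obtain disjoint embedded surfaces $B_j$. They are $\pi_1$-null, being connected sums of spheres and $\pi_1$-null surfaces. Each of $A_i$ and $a_i'$ meets $B_j$ in $\delta_{ij}$ points. In particular, the $A_i$ and $B_i$ form a basis of $H_2(Z)$.

Join the complexes $A_i\cup B_i$ by $r-1$ arcs, let $S$ be a regular neighborhood of the result, and put $E=V\smallsetminus\Int S$. The spheres $a_j'$ show that the meridians of the $B_j$ are null-homotopic in the complement of all the $A_i$ and $B_i$. Hence
\[
\pi_1(E)\cong\pi_1(E_0)\cong\pi_1(V).
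\]
Since $S$ is $\pi_1$-null in $V$, it follows that $\partial S$ is $\pi_1$-null in $E$. By van Kampen's theorem, $Z\smallsetminus S$ is simply connected. Also $S$ is a 2-handlebody with $H_1(S)$ free and $H_2(S)\cong H_2(Z)$, so \eqref{eq:carrier} holds for $S$.

\smallskip
\emph{Step 3. Caps with null-homologous double point loops.}
Push symplectic bases of the $A_i$ and $B_i$ out to disjoint circles $c_1,\dots,c_s\subset\partial S$. They normally generate $\pi_1(S)$ and form a basis of $H_1(\partial S)\cong H_1(S)$. They bound immersed discs $f_i$ in $E$.

Choose closed surfaces $T_j\subset\partial S$ with $c_i\cdot T_j=\delta_{ij}$. Lifting $\partial S$ to the universal cover of $E$, we obtain classes $g_j\in\pi_2(E)$. As in the proof of Lemma~\ref{lem:key}, we have $\lambda(f_i,g_j)=\delta_{ij}$ and $\lambda(g_i,g_j)=0$. Since $E$ is oriented and spin, the $g_j$ are represented by framed spheres with vanishing self-intersection invariants.

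Apply Theorem~\ref{thm:FQ} with $\phi\colon\pi_1(E)\to H_1(V)$, and let $\Delta$ be the union of the resulting discs. Then $S\cup\Delta$ lifts to the universal abelian cover of $V$. It has free $H_1$ and the same $H_2$ as $S$. By \eqref{eq:carrier} and Lemma~\ref{lem:finger}, applied with $V$ in place of $W$, finger moves on $\Delta$ make $Z\smallsetminus(S\cup\Delta)$ simply connected and preserve the lift.

Let $V'$ be a regular neighborhood of $S\cup\Delta$. The lift shows that $H_1(V')\to H_1(V)$ is zero. The $c_i$ are null-homotopic in $V'$, so $S$ lifts to the universal cover of $V'$, disjointly from its translates. Thus $H_2(S)\cong H_2(Z)$ lifts to $\pi_2(V')$, and on these classes $\lambda$ is the integral intersection form of $Z$. The images of the original $a_i$ and $b_i$ in $H_2(Z)$ therefore give classes in $\pi_2(V')$ satisfying \eqref{eq:spheres}. So $V'$ is spherical.
\end{proof}

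Starting from $V_0=W$, Lemma~\ref{lem:nest} gives an infinite sequence $V_0\supset V_1\supset\cdots$. By Lemma~\ref{lem:complement}, the complements $N_k=Z\smallsetminus\Int V_k$ form an infinite contracting chain on $X(L)$. Their union $U$ is an open subset of $Z$ in which every compact set is null-homotopic. So $U$ is contractible. It contains $X(L)$, and the cores of the 2-handles are slice discs for $L$ in $U$.\qed

\end{document}
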